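\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\cor}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator*{\Sym}{Sym}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Fusion for quantum toroidal $\gl_n$]
{A short proof of the fusion theorem for quantum toroidal $\gl_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Jimbo, Miwa and Mukhin used fused currents to map the quantum toroidal
algebras of types $\gl_k$ and $\gl_{n-k}$ onto commuting subalgebras of a
completion of quantum toroidal $\gl_n$. We give a short self-contained proof of
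this result, for all $1\le k<n$ and every central charge.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation: block diagonal subalgebras}
The quantum toroidal algebra $\E_n$ deforms the enveloping algebra of a central
extension of the Lie algebra of $n\times n$ matrices over a quantum torus. Block
diagonal matrices form a subalgebra of this Lie algebra. Feigin, Jimbo, Miwa and
Mukhin \cite{FJMM} found its quantum version in a completion of $\E_n$. They fuse
the currents attached to consecutive nodes of the Dynkin diagram into a single
current. They prove that the resulting currents satisfy the relations of a smaller
toroidal algebra \cite[Theorem 3.1]{FJMM}, and that the algebras attached to two
complementary blocks commute \cite[Theorem 3.4]{FJMM}. All branching rules of
\cite{FJMM} describe restrictions to such a pair. The construction is also used
for evaluation modules \cite{FJM1}. It has counterparts for shuffle algebras
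\cite{FJM2} and for affine Yangians \cite{U}.

\subsection{Motivation: the proof}
The only proof we know is the original one. It translates each relation into a
property of correlation functions and verifies these properties one at a time,
with sample cases written out. It needs three kinds of calculation. Poles have to
be cancelled for each pair and triple of currents, in up to six variables. Serre
relations have to be recovered from wheel conditions by re-expanding sums of
rational functions with delta functions; for $\E_2$ this passes through auxiliary
cubic relations. The $E$--$F$ relation needs a comparison of triple residues.

We keep the language of correlation functions and replace these calculations as
follows.
\begin{enumerate}
\item Poles are counted once. A chain of fused currents, however long, has only
three poles, just like a single current (Lemma \ref{poles}). This gives all
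quadratic relations, and the commutativity of the $E$ currents of the two blocks.
\item For $k\ge2$ the Serre relations of $\E_k$ are inherited from those of
$\E_n$, because the modes of a fused current are limits of $q$-commutators. Wheel
conditions for fused currents are needed only for $k=1$. There they reduce the
Serre relation to membership in an ideal (Lemma \ref{serre1}).
\item One application of the Leibniz rule (Lemma \ref{EF2}) gives both the
$E$--$F$ relation and the commutativity of $E$ and $F$ currents from different
blocks. The two poles at $z=C^{\pm1}w$ never have to be separated, so the central
element $C$ is arbitrary.
\end{enumerate}

Several ingredients come from earlier work. For quantum affine algebras, fused
currents go back to Ding and Khoroshkin \cite{DK}, and their products are studied
in \cite{KP}. Wheel conditions are due to Feigin and Odesskii \cite{FO}. Their
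link with Serre relations appears in \cite{DK}, \cite{En}, \cite{FJMM},
\cite{NSS}. Counting the zeros they force along a string of variables is a
standard tool for shuffle algebras \cite{N}, \cite{FJM2}. The use of $F$ to lower
the degree of the quartic relation is taken from \cite[Lemma 2.1]{FJMM}, and the
normal ordering in Lemma \ref{EF1} from \cite[Section 3.2]{FJM1}. Lemma
\ref{contract} is a special case of Li's theorem on edge contractions \cite{Li}.
We prove everything that we use.

\subsection{The plan of the paper and the main results}
Section \ref{sec:alg} fixes the presentation of $\E_n$. Fused currents are defined
in Section \ref{sec:cor}. Their commutators and poles are computed in Sections
\ref{sec:EF} and \ref{sec:poles}. The main results are Theorem \ref{main} in
Section \ref{sec:rel} and Theorem \ref{commute} in Section \ref{sec:comm}. They
are Theorems 3.1 and 3.4 of \cite{FJMM}, the former in its iterated form. We do
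not revisit the injectivity of the resulting maps, which \cite{FJMM} derive
separately from the classical limit, or the decompositions of particular modules.

\section{Quantum toroidal algebras}\label{sec:alg}

\subsection{Generators and relations}
Let $q,d\in\C^\times$ and $q_1=dq^{-1}$, $q_2=q^2$, $q_3=d^{-1}q^{-1}$. As in
\cite{FJMM}, the parameters are generic: $q_1$ and $q_3$ are multiplicatively
independent. We fix their logarithms in order to take rational powers.

The relations are encoded by a quiver $Q_n$. A vertex is a pair
$u=(i,x)\in\Z/n\Z\times\C^\times$, and $i$ is called its {\it color}. Three arrows
leave $u$. Their heads are
\[
\si_1u=(i+1,x/q_1),\qquad \si_2u=(i,x/q_2),\qquad \si_3u=(i-1,x/q_3).
\]
The maps $\si_a$ commute, $\si_1\si_2\si_3=1$, and $\si_1,\si_3$ generate a free
action of $\Z^2$. A {\it triangle} is an oriented $3$-cycle. It has one arrow of
each type. With Kronecker symbols taken modulo $n$, put
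\begin{gather}
g_{ij}(z,w)=(z-q_1w)^{\delta_{j,i+1}}(z-q_2w)^{\delta_{j,i}}
(z-q_3w)^{\delta_{j,i-1}},\notag\\
\phi_{ij}(t)=\frac{f(t/q_1)^{\delta_{j,i+1}}f(t/q_3)^{\delta_{j,i-1}}}
{\bigl(f(t)f(q_2t)\bigr)^{\delta_{j,i}}},\qquad
f(t)=\frac{q^{-1}t-q}{t-1}.\label{phi}
\end{gather}
Thus $g_{ij}(x,y)=0$ exactly when there is an arrow $(i,x)\to(j,y)$. The product
$g_{ij}(z,w)\phi_{ij}(z/w)$ is a non-zero constant times $g_{ji}(w,z)$, and the
constant is $-1$ if $i=j$. Also $\phi_{ij}(t)\phi_{ji}(1/t)=1$.

The algebra $\E_n=\E_n(q_1,q_2,q_3)$ is generated by an invertible central element
$C$ and by the modes of the currents
\[
E_i(z)=\sum_{s\in\Z}E_{i,s}z^{-s},\quad F_i(z)=\sum_{s\in\Z}F_{i,s}z^{-s},\quad
K_i^\pm(z)=K_i^{\pm1}+\sum_{s>0}K^\pm_{i,\pm s}z^{\mp s},
\]
where $i\in\Z/n\Z$ and $K_i$ is invertible. The {\it Cartan relations} are
\begin{gather*}
[K^\pm_i(z),K^\pm_j(w)]=0,\qquad
K_i^-(z)K_j^+(w)=\frac{\phi_{ij}(C^{-1}z/w)}{\phi_{ij}(Cz/w)}K_j^+(w)K_i^-(z),\\
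K_i^\pm(C^{(1\mp1)/2}z)E_j(w)=\phi_{ij}(z/w)\,E_j(w)K_i^\pm(C^{(1\mp1)/2}z),\\
K_i^\pm(C^{(1\pm1)/2}z)F_j(w)=\phi_{ij}(z/w)^{-1}F_j(w)K_i^\pm(C^{(1\pm1)/2}z).
\end{gather*}
In a relation containing $K_i^\pm(z)$, rational functions are expanded in
$z^{\mp1}$. With $\delta(t)=\sum_{s\in\Z}t^s$, the {\it $E$--$F$ relation} and the
{\it quadratic relations} are
\begin{gather}
[E_i(z),F_j(w)]=\frac{\delta_{i,j}}{q-q^{-1}}
\bigl(\delta(Cw/z)K_i^+(z)-\delta(Cz/w)K_i^-(Cz)\bigr),\label{EF}\\
\begin{aligned}
g_{ij}(z,w)E_i(z)E_j(w)&=\bigl(g_{ij}(z,w)\phi_{ij}(z/w)\bigr)E_j(w)E_i(z),\\
g_{ij}(z,w)F_j(w)F_i(z)&=\bigl(g_{ij}(z,w)\phi_{ij}(z/w)\bigr)F_i(z)F_j(w).
\end{aligned}\label{quad}
\end{gather}
Let $a_{ij}=2\delta_{j,i}-\delta_{j,i+1}-\delta_{j,i-1}$. Write
$[x,y]_p=xy-pyx$, and
\[
S_m(x,y)=\sum_{r=0}^m(-1)^r\begin{bmatrix}m\\r\end{bmatrix}_q x^{m-r}yx^r .
\]
For $n\ge2$ the {\it Serre relations} are
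\begin{equation}\label{serre}
S_{1-a_{ij}}(e_i,e_j)=0\qquad(i\ne j),
\end{equation}
where each $e_i$ is an arbitrary linear combination of the modes of $E_i(z)$. For
$n=1$ the Serre relation is
\begin{equation}\label{serregl1}
\Sym_{z_1,z_2,z_3}\ z_2z_3^{-1}[E_0(z_1),[E_0(z_2),E_0(z_3)]]=0 .
\end{equation}
The same Serre relations are imposed on the $F$ currents.

\medskip
\noindent{\it Remark 1.}\quad
This is the presentation of \cite[Section 2.1]{FJMM} with $C=q^c$; there
\eqref{serre} is written in polarized form. The theorems of \cite{FJMM} are stated
for the ``perpendicular'' generators. These are the images of the above generators
under an automorphism, so they obey the same relations.

\subsection{Symmetries and admissible modules}\label{sec:sym}
Replacing each color $i$ by $-i$ gives an isomorphism
$\iota:\E_n(q_3,q_2,q_1)\to\E_n(q_1,q_2,q_3)$. It exchanges the arrows of types
$1$ and $3$.

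Next, $F_i(z)$, $E_i(z)$, $K_i^\pm(Cz)$, $C^{-1}$, taken in place of $E_i(z)$,
$F_i(z)$, $K^\pm_i(z)$, $C$, satisfy the relations with $(q,d)$ replaced by
$(q^{-1},d)$. The quiver for these parameters is $Q_n$ with all arrows reversed.
So each statement below about $E$ currents has a {\it mirror} statement about $F$
currents, with products read from right to left. We prove only the former.

Grade $\E_n$ by giving degree $s$ to the coefficient of $z^{-s}$ in each current.
A graded module is {\it admissible} if each vector is killed by
$(\E_n)_{\ge N}$ for some $N$. The completion of $\E_n$ is the inverse limit,
degree by degree, of the modules $\E_n/\E_n(\E_n)_{\ge N}$. These modules are
admissible. Hence an identity holds in the completion if and only if it holds in
all admissible modules.

\section{The fused subalgebras}

\subsection{Correlation functions and fused currents}\label{sec:cor}
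Take a homogeneous vector $v$ of an admissible module, killed by $(\E_n)_{\ge N}$,
and a linear form $\xi$ on one homogeneous component. Write $\cor X=\xi(Xv)$. Then
\begin{equation}\label{num}
\cor{E_{i_1}(z_1)\cdots E_{i_r}(z_r)}=
\frac{p(z_1,\dots,z_r)}{\prod_{a<b}g_{i_ai_b}(z_a,z_b)},
\qquad |z_1|\gg\dots\gg|z_r|,
\end{equation}
where the {\it numerator} $p$ is a Laurent polynomial. Indeed, define $p$ by
clearing the denominator. By \eqref{quad}, reordering the currents multiplies $p$
by a non-zero constant. Moving a current to the right end shows that $p$ has order
at least $1-N$ in its variable. Since $p$ is homogeneous, it has finitely many
terms. By \eqref{quad} again, $p$ is skew-symmetric in variables of the same color.

A {\it path} is a sequence $\ga=(u_1,\dots,u_r)$ of vertices $u_a=(i_a,x_a)$ such
that, for $a<b$, there is an arrow $u_a\to u_b$ if and only if $b=a+1$. The main
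examples are the {\it $1$-chains} $(u,\si_1u,\dots,\si_1^{r-1}u)$ and the
{\it $3$-chains} $(u,\si_3u,\dots,\si_3^{r-1}u)$. The {\it fused currents} of a
path are
\begin{align*}
E_\ga(z)&=\prod_{a<r}\Bigl(1-\frac{z_{a+1}}{z_a}\Bigr)\,
E_{i_1}(x_1z_1)\cdots E_{i_r}(x_rz_r)\Big|_{z_1=\dots=z_r=z},\\
F_\ga(z)&=\prod_{a<r}\Bigl(1-\frac{z_a}{z_{a+1}}\Bigr)\,
F_{i_r}(x_rz_r)\cdots F_{i_1}(x_1z_1)\Big|_{z_1=\dots=z_r=z},
\end{align*}
and $K_\ga^\pm(z)=\prod_aK_{i_a}^\pm(x_az)$. The specialization is made in the
rational functions \eqref{num}. Up to a non-zero monomial, $\cor{E_\ga(z)}$ equals
$p(x_1z,\dots,x_rz)$. So the modes of $E_\ga(z)$ belong to the completion.
Correlation functions of several fused currents are obtained from \eqref{num} by
fusing each group of variables, and fusion can be carried out in stages.

Fused currents can also be read off from large modes.

\begin{lem}\label{modes}
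For $s_1,\dots,s_{r-1}\ge N$ we have a finite expansion
\[
\cor{E_{i_1,s_1}\cdots E_{i_{r-1},s_{r-1}}E_{i_r}(z)}
=\sum_x P_x\prod_{a<r}(x_az)^{s_a},
\]
where $P_x$ is polynomial in $s_1,\dots,s_{r-1}$. The sum is over tuples
$x=(x_1,\dots,x_r)$ with $x_r=1$ such that each vertex $(i_a,x_a)$, $a<r$, has an
arrow to some $(i_b,x_b)$ with $b>a$. If these vertices form a path $\ga$, then
$P_x=\cor{E_\ga(z)}$.
\end{lem}
\begin{proof}
Multiply \eqref{num} by $\prod_{a<r}z_a^{s_a-1}$ and integrate over
$z_{r-1},\dots,z_1$ in this order. There is no pole at $z_a=0$, because
$s_a\ge N$. The remaining poles inside the $a$-th contour come from the factors
$g_{i_ai_b}(z_a,z_b)$ with $b>a$. Along a path all the poles that occur are simple.
\end{proof}

\subsection{Commutators of the $E$ and $F$ currents}\label{sec:EF}
Let $\ga$ be a path with $r\ge2$ vertices. Denote by $\ga'$ and $\ga''$ the paths
obtained by deleting its first and its last vertex, respectively. Put
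\[
\rho_{a,a+1}=\lim_{t\to1}(1-t^{-1})\phi_{i_ai_{a+1}}(tx_a/x_{a+1}),\qquad
\rho_{ab}=\phi_{i_ai_b}(x_a/x_b)\quad(b>a+1),
\]
and $\rho'=\prod_{b>1}\rho_{1b}$, $\rho''=\prod_{a<r}\rho_{ar}$. Note that
$\rho_{ab}\ne0$ unless there is an arrow $u_b\to u_a$.

\begin{lem}\label{EF1}
We have
\begin{align*}
(q-q^{-1})[E_\ga(z),F_j(w)]
={}&\delta_{j,i_1}\,\rho'\,\delta\Bigl(\frac{Cw}{x_1z}\Bigr)
E_{\ga'}(z)K_j^+(x_1z)\\
&-\delta_{j,i_r}\,\rho''\,\delta\Bigl(\frac{Cx_rz}{w}\Bigr)
K_j^-(Cx_rz)E_{\ga''}(z).
\end{align*}
\end{lem}
\begin{proof}
Commute a mode of $F_j(w)$ with $E_{i_1}(x_1z_1)\cdots E_{i_r}(x_rz_r)$. By
\eqref{EF}, in each term one current, say the $a$-th, is replaced by
$K_j^+(x_az_a)$ or by $K_j^-(Cx_az_a)$. Move $K_j^+$ to the right end, where it
acts on $v$ as a polynomial in $z_a^{-1}$. This produces the factors
$\phi_{i_ai_b}$ with $b>a$. The correlation function therefore has the denominator
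of \eqref{num} without the factors $g_{i_bi_a}$, $b<a$. If $a>1$, it is killed by
the factor $1-z_a/z_{a-1}$ upon fusion. If $a=1$, we obtain the first term of the
lemma. In the same way, move $K_j^-$ to the left end. This produces the factors
$\phi_{i_bi_a}$ with $b<a$, and only $a=r$ survives.
\end{proof}

Now let $1\le k<n$ and $x=q_1^{n-k}$. Let $\ga$ be the $1$-chain from $(k,x)$ to
$(0,1)$; its colors are $k,k+1,\dots,n-1,0$. For series in $z,w,w'$, write
$X\equiv X'$ if, for any $v,l,l'$, the coefficients of $z^{-l}w^{-t}(w')^{t-l'}$ in
$Xv$ and $X'v$ agree for all large $t$.

\begin{lem}\label{EF2}
Let $Y$ be a product of modes of $F_1(z),\dots,F_{k-1}(z)$, possibly empty. If
$k<n-1$, then $[E_\ga(z),F_0(w)YF_k(w')]\equiv0$. If $k=n-1$, then
\begin{align*}
[E_\ga(z),F_0(w)YF_k(w')]\equiv{}&\frac{-\rho_{12}}{(q-q^{-1})^2}\,
\delta\Bigl(\frac{w'}{q_1w}\Bigr)
\Bigl(\delta(Cw/z)K_0^+(z)YK_k^+(q_1z)\\
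&\hspace{90pt}-\delta(Cz/w)K_0^-(Cz)YK_k^-(Cq_1z)\Bigr).
\end{align*}
\end{lem}
\begin{proof}
The operator $Y$ commutes with the $E$ currents of the colors in $\ga$. By Lemma
\ref{EF1}, the commutator multiplied by $q-q^{-1}$ equals
\[
-\rho''\delta\Bigl(\frac{Cz}{w}\Bigr)K_0^-(Cz)\,Y\,E_{\ga''}(z)F_k(w')
+\rho'\delta\Bigl(\frac{Cw'}{xz}\Bigr)F_0(w)E_{\ga'}(z)\,Y\,K_k^+(xz).
\]
With $E_{\ga''}$ and $F_k$ exchanged, the first term would be $\equiv0$. Indeed,
its coefficient involves the coefficient of $z^{-l-t}$ in
$K_0^-(Cz)YF_{k,s}E_{\ga''}(z)v$, whose order at $z=0$ is bounded below
independently of $s$. With $F_0$ and $E_{\ga'}$ exchanged, the second term would
also be $\equiv0$, since $F_{0,t}$ kills the polynomial $YK_k^+(xz)v$ for large
$t$. So we may replace the two products by $[E_{\ga''}(z),F_k(w')]$ and
$[F_0(w),E_{\ga'}(z)]$.

Compute these by Lemma \ref{EF1} if $r>2$, and by \eqref{EF} if $r=2$. The $K_k^+$
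term of the first and the $K_0^-$ term of the second contribute
\[
\mp\frac{\prod\rho_{ab}}{q-q^{-1}}\,
\delta\Bigl(\frac{Cz}{w}\Bigr)\delta\Bigl(\frac{Cw'}{xz}\Bigr)
K_0^-(Cz)\,Y\,E_{\ga^\circ}(z)K_k^+(xz).
\]
Here $\ga^\circ$ is $\ga$ without both ends, $E_\emptyset=1$, and in both cases the
product runs over the pairs $a<b$ with $a=1$ or $b=r$. These two contributions
cancel. If $r>2$, there are no other terms. If $r=2$, that is $k=n-1$, the two
remaining terms give the stated formula.
\end{proof}

\subsection{Poles of fused currents}\label{sec:poles}
In this section $n\ge2$. We start with the wheel condition.

\begin{lem}\label{wheel}
The numerator in \eqref{num} vanishes if three of the vertices $(i_a,z_a)$ form a
triangle.
\end{lem}
\begin{proof}
For an arrow $(i,x)\to(j,1)$ of type $1$ or $3$, consider the path
\[
\Delta_m=\bigl((i,q_2^{m-1}x),\dots,(i,q_2x),(i,x),(j,1)\bigr),\qquad m=2,3 .
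\]
The only arrow between its vertices, apart from the consecutive ones, is
$(j,1)\to(i,q_2x)$. Up to rescaling, every triangle is of the form $\Delta_2$.
Any three currents in \eqref{num} can be made adjacent, so it is enough to show
that $E_{\Delta_2}(z)=0$.

Let $m=1-a_{ij}$ and $s_1,\dots,s_m\ge N$. Apply the polarization of \eqref{serre}
to $v$. All terms ending in some $E_{i,s_a}$ vanish, which leaves
\[
\Sym_{s_1,\dots,s_m}\cor{E_{i,s_1}\cdots E_{i,s_m}E_j(z)}=0 .
\]
By Lemma \ref{modes}, the exponential $\prod_a(q_2^{m-a}xz)^{s_a}$ occurs for only
one ordering of the modes, with coefficient $\cor{E_{\Delta_m}(z)}$. Hence
$E_{\Delta_m}(z)=0$. This settles the case $n\ge3$, where $m=2$. If $n=2$, commute
$E_{\Delta_3}(z)=0$ with $F_i(w)$. Lemma \ref{EF1} gives
$\rho'E_{\Delta_2}(z)K_i^+(q_2^2xz)=0$. Here $\rho'\ne0$ and $K_i^+$ is invertible.
\end{proof}

The next lemma is the main point of the proof. It is stated at $z=w$; the other
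values of $z/w$ are covered by rescaling $\ga$.

\begin{lem}\label{poles}
Let $\ga$ be a $1$-chain with first vertex $u$ and last vertex $u^*$. Let $\beta$
be a $1$-chain or a $3$-chain. The order of the pole of
$\cor{E_\ga(z)E_\beta(w)}$ at $z=w$ is at most
\[
\bigl|\beta\cap\{\si_1u^*,\si_2u,\si_3u\}\bigr|-\bigl|\beta\cap\{u\}\bigr| .
\]
\end{lem}
\begin{proof}
Fuse $\ga=(u_1,\dots,u_r)$ first, and keep a separate variable $w_b$ for each
vertex $u'_b$ of $\beta$. The arrows leaving the vertices of $\ga$ have pairwise
distinct heads, all different from $u$. So the denominator contains $z-w_b$ once
if $u_b'$ is such a head, and does not contain it otherwise.

If $u'_b$ lies on $\ga$, the numerator is divisible by $z-w_b$ by skew-symmetry.
This covers $u_b'=u$ and $u_b'=\si_1u_a$ with $a<r$. If $u'_b$ is $\si_2u_a$ or
$\si_3u_a$ with $a>1$, then $u_{a-1},u_a,u'_b$ form a triangle, and the numerator
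is divisible by $z-w_b$ by Lemma \ref{wheel}. The only heads left are $\si_1u^*$,
$\si_2u$ and $\si_3u$. Now fuse $\beta$.
\end{proof}

Let $\phi(\ga,\beta)$ be the product of $\phi_{ij}(xz/yw)$ over all $(i,x)\in\ga$
and $(j,y)\in\beta$. By \eqref{quad}, we have the equality of rational functions
\begin{equation}\label{exchange}
\cor{E_\ga(z)E_\beta(w)}=\phi(\ga,\beta)\cor{E_\beta(w)E_\ga(z)} .
\end{equation}
The Cartan relations are multiplicative, so they hold for the currents of $\ga$
and $\beta$ with $\phi(\ga,\beta)$ in place of $\phi_{ij}$. For a vertex
$u'=(i,x)$, let $f(u',\beta)$ be the product of $f(xz/yw)$ over the vertices
$(i,y)\in\beta$ of the same color. By \eqref{phi}, the vertex $u_a$ contributes
\[
\frac{f(\si_1u_a,\beta)}{f(u_a,\beta)}\cdot
\frac{f(\si_3u_a,\beta)}{f(\si_1\si_3u_a,\beta)}
\]
to $\phi(\ga,\beta)$. For the $1$-chain of Lemma \ref{poles} the product
telescopes:
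\begin{equation}\label{tele}
\phi(\ga,\beta)=
\frac{f(\si_1u^*,\beta)\,f(\si_3u,\beta)}{f(u,\beta)\,f(\si_1\si_3u^*,\beta)} .
\end{equation}

\subsection{The relations of the smaller algebra}\label{sec:rel}
Fix $1\le k<n$ and put
\[
\ve=q_1^{(n-k)/k},\qquad \tilde q_1=q_1\ve,\qquad\tilde q_2=q_2,\qquad
\tilde q_3=q_3\ve^{-1}.
\]
These parameters are again generic. Let $\ga_0$ be the $1$-chain from $(k,\ve^k)$
to $(0,1)$, as in Lemma \ref{EF2}. For $1\le i<k$, let $\ga_i$ be the single vertex
$(i,\ve^i)$. Define
\[
\tilde E_i(z)=E_{\ga_i}(z),\qquad \tilde F_i(z)=\nu^{\delta_{i,0}}F_{\ga_i}(z),
\qquad \tilde K^\pm_i(z)=K^\pm_{\ga_i}(z),
\]
where $\nu=1$ if $k\ge2$, and $\nu=f(\tilde q_3^{-1})^{-1}$ if $k=1$.

\begin{thm}\label{main}
In every admissible $\E_n$-module, the currents $\tilde E_i(z)$, $\tilde F_i(z)$,
$\tilde K_i^\pm(z)$, $i\in\Z/k\Z$, and the element $C$ satisfy the relations of
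$\E_k(\tilde q_1,\tilde q_2,\tilde q_3)$.
\end{thm}

\noindent{\it Remark 2.}\quad
For $k\ge2$ these are exactly the currents of \cite[Section 3.4]{FJMM}. For $k=1$
they agree with them up to constant factors. The constant $\nu$ is forced by
\eqref{EF}, and matches the normalization in \cite[Section 3.3]{FJM1}.
\medskip

We prepare two lemmas for the Serre relations. The first is used for $k\ge2$.

\begin{lem}\label{contract}
Let $n\ge3$, and let elements $e_0,\dots,e_{n-1}$ of an algebra satisfy
\eqref{serre}. Then the elements $[e_{n-1},e_0]_{q^{-1}},e_1,\dots,e_{n-2}$ satisfy
\eqref{serre} with $n-1$ in place of $n$.
\end{lem}
\begin{proof}
We may work in the universal such algebra. It is graded by $\wt e_i=\alpha_i$, with
$(\alpha_i,\alpha_j)=a_{ij}$. Put $\partial_iy=[e_i,y]_{q^{(\alpha_i,\wt y)}}$. Then
\[
\partial_i(yy')=(\partial_iy)y'+q^{(\alpha_i,\wt y)}y\,\partial_iy',\qquad
\partial_i^my=S_m(e_i,y)\ \text{ for }m=1-(\alpha_i,\wt y).
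\]
Write $a=e_{n-1}$, $b=e_0$, $x=[a,b]_{q^{-1}}$, and $c=e_j$ with $1\le j\le n-2$.
Let $m=1-a_{j,n-1}-a_{j,0}$. The Leibniz rule for $\partial_j$ gives $S_m(c,x)=0$.
It remains to show $S_m(x,c)=0$, which is clear for $m=1$. With
$\partial=\partial_{n-1}$ we have $\partial b=x$, $\partial x=0$, and $xb=qbx$.

Let $m=2$. Passing to the opposite algebra exchanges the roles of $a$ and $b$, so
we may assume that $c$ commutes with $a$. Then
$0=\partial^2S_2(b,c)=(q+q^{-1})S_2(x,c)$.

Let $m=3$. Put $y=\partial c$ and $h=[x,y]_{q^{-1}}$, and note that
$\partial y=0$. From $\partial^3S_2(b,c)=0$ we get $S_2(x,y)=0$, that is,
$xh=qhx$. For $y_1,y_2,y_3\in\{b,c\}$, with a prime standing for $\partial$, we have
\[
\partial^2(y_1y_2y_3)=(q+q^{-1})
\bigl(y_1'y_2'y_3+q^{-1}y_1'y_2y_3'+q^{-2}y_1y_2'y_3'\bigr).
\]
So $\partial^2S_2(b,c)=0$ reads $[x,[x,c]]_{q^{-2}}=-(1+q^{-2})[b,h]_q$. The right
hand side is killed by $[x,\cdot\,]_{q^2}$. Hence $S_3(x,c)=0$.
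\end{proof}

The second lemma is used for $k=1$.

\begin{lem}\label{serre1}
Let $n=1$. Suppose that $E_0(z)$ satisfies \eqref{quad}, and that the numerators of
its three-point functions vanish on triangles. Then \eqref{serregl1} holds.
\end{lem}
\begin{proof}
Put $g=g_{00}$, $D=g(z_1,z_2)g(z_1,z_3)g(z_2,z_3)$, and
$c=z_2/z_3-z_3/z_2-z_1/z_2+z_2/z_1$. For an ordering $\tau$ of the variables, let
$D_\tau$ and $c_\tau$ be the permuted expressions. Expanding the commutators, we
see that the correlation function of \eqref{serregl1} is $p\,\Sigma$, where
\[
\Sigma=\sum_\tau\sgn(\tau)\,c_\tau/D_\tau
\]
and each term is expanded in the region given by its own ordering. We show that
$p$ lies in the ideal $J$ generated by the six $D_\tau$, and that $J\Sigma=0$.

The first claim is local on $(\C^\times)^3$. At a given point, draw an arrow
$a\to b$ if $g(z_a,z_b)=0$. If there is no oriented cycle, some $D_\tau$ does not
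vanish there. Otherwise the point is a triangle, and each of its arrows is the only
forward arrow of some ordering. Then $J$ locally contains the three linear forms
defining this triangle, and so contains $p$.

For the second claim, note that $D_\tau/D_{\tau'}$ has in its denominator only
factors for pairs ordered oppositely by $\tau$ and $\tau'$. Thus all terms of
$D_\tau\Sigma$ can be expanded in one region, the one opposite to $\tau$. It
suffices to check that $\Sigma=0$ as a rational function. Reversing an ordering
preserves $c_\tau$ and turns $D_\tau$ into $\prod_{a\ne b}g(z_a,z_b)/D_\tau$. So we
need $\sum_\tau\sgn(\tau)c_\tau D_\tau=0$. Put $t_1=z_1/z_2$, $t_2=z_2/z_3$,
$t_3=z_3/z_1$, and write
\[
\frac{g(t,1)}{t(t-1)}=A(t)+\lambda B(t),\qquad
A(t)=t+t^{-1}+\mu,\quad B(t)=\frac{t+1}{t-1},
\]
with constants $\lambda,\mu$. With $A_a=A(t_a)$ and $B_a=B(t_a)$, the identity
becomes
\[
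\Sym_{z_1,z_2,z_3}\ c\,(A_1+\lambda B_1)(A_2+\lambda B_2)(A_3-\lambda B_3)=0 .
\]
Reversal changes the sign of $\lambda$. The even part of the triple product is
$2\lambda^2B_1B_2A_3$ plus a cyclically invariant function, and the cyclic sum of
$c$ is zero. Finally, $c=(t_2-t_1)(1+t_3)$, so
\[
c\,B_1B_2A_3=B_1B_2B_3\,(t_2-t_1)\bigl(t_3^2-t_1t_2+(\mu-1)(t_3-1)\bigr),
\]
whose cyclic sum is also zero.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.}
It is enough to treat $k=n-1$. Indeed, the module is then admissible for
$\E_{n-1}$, and fusing its currents as in the case $(n-1,k)$ gives exactly the
currents of the case $(n,k)$. So let $k=n-1$.

\medskip
{\it Cartan and quadratic relations.}
Call the rescalings $x\ga_i$, $x\in\C^\times$, {\it tiles}. They partition the
vertices of $Q_n$. Let $\pi$ send the tile $x\ga_i$ to the vertex $(i,x)$ of the
quiver $Q_k$ with parameters $\tilde q_a$. For $0\le i\le k$ we have
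$\pi(i,x)=(i,x\ve^{-i})$. The first vertex $u$ of a tile has color in
$\{1,\dots,k\}$, and its last vertex $u^*$ has color in $\{0,\dots,k-1\}$. So if
the tile lies over $\tilde u$, then
\begin{equation}\label{proj}
\pi(\si_1u^*)=\tilde\si_1\tilde u,\quad
\pi(\si_2u)=\tilde\si_2\tilde u,\quad
\pi(\si_3u)=\tilde\si_3\tilde u,\quad
\pi(\si_1\si_3u^*)=\tilde\si_1\tilde\si_3\tilde u .
\end{equation}
The vertices of a tile have distinct colors, so $f(u',\ga_j)=f(\pi u',(j,1))$ for
every vertex $u'$. Hence \eqref{tele} and \eqref{proj} give
$\phi(\ga_i,\ga_j)=\tilde\phi_{ij}(z/w)$. This proves the Cartan relations. By
Lemma \ref{poles} and \eqref{proj}, the product
$\tilde g_{ij}(z,w)\cor{\tilde E_i(z)\tilde E_j(w)}$ is a Laurent polynomial.
Together with \eqref{exchange}, this proves the quadratic relations.

\medskip
{\it The $E$--$F$ relation.}
Only $[\tilde E_0(z),\tilde F_0(w)]$ needs an argument. By the mirror of Lemma
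\ref{modes}, we have $F_0(w)F_k(w')\equiv\delta(w'/q_1w)F_{\ga_0}(w)$, plus a term
with $\delta(w'/q_3w)$ if $n=2$. Substitute this in Lemma \ref{EF2} with $Y=1$, and
compare the coefficients of the exponential $q_1^{-t}$. Since
$\rho_{12}=-(q-q^{-1})/\nu$ by \eqref{phi}, we get \eqref{EF} for $\tilde E_0(z)$
and $\tilde F_0(w)$.

\medskip
{\it Serre relations for $k\ge2$.}
By Lemma \ref{modes}, on any given vector and for large $s$, the mode
$\tilde E_{0,l}$ acts as $q_1^{-s-l}E_{n-1,s+l}E_{0,-s}$, while the product in the
opposite order acts as zero. So a finite sum $\sum_lc_l\tilde E_{0,l}$ acts as
$[e_{n-1},e_0]_{q^{-1}}$, where
\[
e_{n-1}=\sum_lc_lq_1^{-s-l}E_{n-1,s+l},\qquad e_0=E_{0,-s}.
\]
Evaluating a Serre expression on $v$ involves only finitely many vectors, so one
value of $s$ serves for all of them. Now apply Lemma \ref{contract}.

\medskip
{\it Serre relations for $k=1$.}
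Any triangle of $Q_1$ can be written as $\tilde u_1,\tilde u_2,\tilde u_3$, where
$\tilde u_2=\tilde\si_1\tilde u_1$ and $\tilde u_3$ is $\tilde\si_2\tilde u_2$ or
$\tilde\si_3\tilde u_2$. The tiles over $\tilde u_1$ and $\tilde u_2$ join to form a
$1$-chain $\ga$. Let $\beta$ be the tile over $\tilde u_3$. The vertex $\tilde u_3$
differs from $\tilde\si_1\tilde u_2$, $\tilde\si_2\tilde u_1$ and
$\tilde\si_3\tilde u_1$. So $\cor{E_\ga(z)E_\beta(w)}$ is regular at $z=w$, by
Lemma \ref{poles} and \eqref{proj}. This function is obtained from the three-point
function of $\tilde E_0$ by fusing the first two currents. Its denominator vanishes
at $z=w$ because of the arrow $\tilde u_2\to\tilde u_3$. Hence its numerator
vanishes on the triangle, and Lemma \ref{serre1} applies.
\qed

\subsection{Commutativity of the two blocks}\label{sec:comm}
Let $\mathcal A$ be the algebra generated by $C^{\pm1}$ and the currents of Theorem
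\ref{main}. These are the currents of colors $1,\dots,k-1$ and the fused currents
of the $1$-chain $\ga=\ga_0$. Apply the same theorem to $\E_n(q_3,q_2,q_1)$ with
$n-k$ in place of $k$, and then apply $\iota$. We obtain an algebra $\mathcal B$
satisfying the relations of $\E_{n-k}$. It is generated by $C^{\pm1}$, the currents
of colors $k+1,\dots,n-1$, and the fused currents of a $3$-chain $\beta$ with colors
$k,k-1,\dots,0$. In \cite{FJMM} these two algebras are denoted by
$\E_k^{k|k+1|\dots|n-1|0}$ and $\E_{n-k}^{k|\dots|1|0}$.

\begin{thm}\label{commute}
For all $1\le k<n$, the algebras $\mathcal A$ and $\mathcal B$ commute.
\end{thm}
\begin{proof}
The unfused currents of $\mathcal A$ and $\mathcal B$ have non-adjacent colors, so
they commute. By the symmetries of Section \ref{sec:sym}, it remains to compare
$E_\ga$ and $K_\ga^\pm$ with the currents of $\mathcal B$. Let $u$ and $u^*$ be the
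first and the last vertex of $\ga$. The vertices appearing in Lemma \ref{poles} and
in \eqref{tele} have colors $0$, $1$, $k-1$ or $k$.

Let $k<j<n$. Then the exchange factor of $\ga$ with a vertex of color $j$ is $1$,
and $\cor{E_\ga(z)E_j(w)}$ has no poles. Also $[E_\ga(z),F_j(w)]=0$ by Lemma
\ref{EF1}. So the currents of $\ga$ commute with those of color $j$.

Now consider $\beta$, rescaled so that it starts at $u$. We have
$f(\si_3u',\beta)=f(u',\beta)$ for every vertex $u'$ with color in
$\{1,\dots,k\}$. Taking $u'=u$ and $u'=\si_1u^*$ in \eqref{tele}, we get
$\phi(\ga,\beta)=1$. This settles all pairs involving a $K$ current.

By \eqref{exchange}, $\cor{E_\ga(z)E_\beta(w)}$ and $\cor{E_\beta(w)E_\ga(z)}$ are
the same rational function. A rescaling of $\beta$ that contains $\si_3u$ also
contains $u$. So by Lemma \ref{poles}, a pole can come only from $\si_2u$ or
$\si_1u^*$, that is, at
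\[
z/w\in\{q_1^{-1}q_3^{-1},\ q_1^{n-k+1}q_3^{1-k}\}.
\]
Applying $\iota$ and using the opposite order of the currents, we see that a pole
must also satisfy
\[
z/w\in\{q_1q_3,\ q_1^{n-k-1}q_3^{-k-1}\}.
\]
These two sets are disjoint. Hence both series equal the same Laurent polynomial,
and $[E_\ga(z),E_\beta(w)]=0$.

Finally, let $Y=F_{1,t_1}\cdots F_{k-1,t_{k-1}}$. By the mirror of Lemma
\ref{modes}, the matrix coefficients of the commutator of a mode of $E_\ga$ with
$F_{0,t}YF_k(w')$ are exponential polynomials in $t,t_1,\dots,t_{k-1}$, once these
are all large. The commutator with $F_\beta$ is the coefficient of an exponential
whose dependence on $t$ is $(w'/q_3^k)^t$. By Lemma \ref{EF2}, for each $Y$ the
only dependence on $t$ that can occur is $(w'/q_1)^t$. Since $q_3^k\ne q_1$, we
conclude that $[E_\ga(z),F_\beta(w)]=0$.
\end{proof}

\end{document}
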